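\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\D}{\mathbf D}
\newcommand{\pov}{\mathbf d}
\newcommand{\buf}{\mathcal Q}
\newcommand{\ser}{\mathcal Z}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dto}{\Rightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[LPS queues under the Lindeberg condition]{Diffusion limits of limited processor sharing queues under the Lindeberg condition}
\author{Claude}
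\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a critically loaded processor sharing queue that serves at most $K$ jobs together and keeps the others in a buffer. Zhang, Dai and Zwart found the diffusion limit of its measure-valued state descriptor for job sizes with more than four moments and no atoms, and for a sharing limit on the diffusion scale. We obtain the limit under the Lindeberg condition, which is the condition already used for the workload. For a fixed job size distribution this means finite variance and nothing else, so lattice and deterministic sizes are allowed. The sharing limit is unrestricted, and the result includes the ordinary processor sharing queue with general arrivals.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the heavy traffic behavior of the \emph{limited processor sharing} (LPS) queue. A server of unit speed divides its effort equally among at most $K$ jobs. Further jobs wait in a buffer and are admitted in order of arrival. Job sizes are independent and identically distributed, and the arrival process is general. The choice $K=1$ gives the first-come-first-served queue, and $K=\infty$ gives the \emph{processor sharing} (PS) queue.

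For the PS queue, Gromoll \cite{G} proved that the measure-valued process of residual job sizes has a diffusion limit, building on the fluid analysis in \cite{GPW,PW}. He assumed more than four moments. Lambert, Simatos and Zwart \cite{LSZ} reduced this to a second moment assumption by excursion theory, but their result requires Poisson arrivals and concerns only the queue length. For the LPS queue, Zhang, Dai and Zwart developed a fluid model in \cite{ZDZ09} and proved the diffusion limit in \cite{ZDZ11}. That theorem requires uniformly integrable moments of order $4+2p$ for some $p>0$, a limiting job size distribution without atoms, a sharing limit of the same order as the queue length, and an initial state in equilibrium. Steady-state approximations are given in \cite{ZZ}, and state-dependent service rates are treated along the same lines in \cite{GZ}. The recent diffusion limit in \cite{L} concerns a different regime, that of overloaded PS queues with reneging.

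The limit in \cite{ZDZ11} is a deterministic function of the limiting workload. This is a \emph{state-space collapse} (SSC) in the sense of Bramson \cite{B} and Williams \cite{W}. The workload itself converges under the Lindeberg condition. Our main result (Theorem~\ref{thm:main}) is that the measure-valued process needs no further condition on the job sizes. It extends the theorem of \cite{ZDZ11} in four ways.
\begin{enumerate}
\item The moment of order $4+2p$ is replaced by the Lindeberg condition. If the second moments are not uniformly integrable, a constant in the limit changes, and we identify it.
\item No regularity of the job size distribution is assumed. It may have atoms, be lattice or be deterministic.
\item The sharing limit may be of any order, or infinite. In particular, the moment assumption of \cite{G} is reduced to finite variance for general arrivals.
\item For nonlattice job sizes, the limit holds at positive times without equilibrium at time zero. For lattice sizes this is false in general.
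\end{enumerate}
Job sizes with infinite variance are not treated.

As in \cite{B,G,ZDZ11}, we examine the system through fluid limits taken along well-behaved sample paths. That method rests on the convergence of fluid model solutions to equilibrium, which fails for lattice job sizes. While the buffer is nonempty the system behaves like a many-server queue, and its fluid model has periodic solutions; see \cite{LW} for this phenomenon with deterministic service. One must therefore show that random perturbations do not build up into a periodic pattern over the long diffusion horizon. We do this with a maximum principle for the rate at which jobs enter service, applied to the stochastic system itself.

Large jobs cause a second difficulty. Under the Lindeberg condition, jobs that are invisible in every fluid limit can carry a positive fraction of the workload. We follow them through a conservation law that holds on all time scales. We then invert this law using a renewal estimate that needs only a bound on the mean and a quantitative form of aperiodicity.

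Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:fluid} classifies the fluid model solutions defined on the whole real line. Section~\ref{sec:est} contains the estimates on the stochastic system, and Section~\ref{sec:ssc} proves the SSC. The renewal estimate and a Glivenko--Cantelli estimate are proved in the appendices.

\subsection{Notation}
Let $\M$ be the space of finite Borel measures on $\R_+=[0,\infty)$ with the Prohorov metric $\pov$, which metrizes weak convergence. On $\M\times\M$ we use the maximum of the two distances. We write $\ip f\mu=\int f\,d\mu$, $\chi(x)=x$ and $(\mu*f)(u)=\int f(u-s)\,\mu(ds)$. Lebesgue measure is denoted by $\Leb$. Path spaces $\D$ carry the Skorohod $J_1$ topology, and $\dto$ denotes convergence in distribution.

For a probability measure $\nu$ on $\R_+$ with mean $\beta\in(0,\infty)$, put $\bar F(x)=\nu((x,\infty))$. The equilibrium measure $\nu_e$ has density $\bar F/\beta$ on $\R_+$ and tail $\bar F_e(x)=\nu_e((x,\infty))$. Both tails are set to zero for $x<0$. We call $\nu$ \emph{lattice} if it is concentrated on $\{0,d,2d,\dots\}$ for some $d>0$. The letter $C$ denotes a constant that does not depend on the scaling parameter $r$ and may change from line to line.

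\section{Models and main results}\label{sec:model}

\subsection{The limited processor sharing queue}
Consider a $G/GI/1$ queue with sharing limit $K\in\N\cup\{\infty\}$. Let $E(t)$ count the arrivals in $(0,t]$. Let $Q(t)$, $Z(t)$ and $X(t)$ be the numbers of jobs in the buffer, in service and in the system, so that
\[
Z(t)=X(t)\wedge K,\qquad Q(t)=X(t)-Z(t).
\]
All processes are right continuous. The measure $\buf(t)$ has a unit atom at the size of each waiting job, and $\ser(t)$ has a unit atom at the residual size of each job in service. The workload is $W(t)=\ip\chi{\buf(t)+\ser(t)}$.

The jobs that are not in service at time $0$ are numbered $1,2,\dots$ in order of admission, beginning with the $Q(0)$ jobs initially in the buffer. Their sizes $v_i>0$ are i.i.d.\ and independent of $(E,Q(0),\ser(0))$. Define the \emph{service clock}
\[
S(t)=\int_0^t\frac{ds}{Z(s)\vee1}.
\]
It is continuous and strictly increasing, and it advances at the rate at which each job in service is processed. Let $\tau_i$ be the time at which job $i$ enters service, let $\sigma_i=S(\tau_i)$, and let $B(t)=\#\{i:\tau_i\le t\}$. Then, for Borel sets $A\subset(0,\infty)$,
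\begin{align}
\buf(t)(A)&=\sum_{i=B(t)+1}^{Q(0)+E(t)}\delta_{v_i}(A),\label{eq:dynQ}\\
\ser(t)(A)&=\ser(0)(A+S(t))+\sum_{i=1}^{B(t)}\delta_{\sigma_i+v_i}(A+S(t)).\label{eq:dynZ}
\end{align}

\subsection{Main results}
Consider a sequence of such queues indexed by $r\to\infty$. The $r$th queue has sharing limit $K^r$ and job size distribution $\nu^r$ with mean $\beta^r$. Put
\[
\hat\buf^r(t)=\frac1r\buf^r(r^2t),\qquad \hat\ser^r(t)=\frac1r\ser^r(r^2t),
\]
and scale $\hat Z^r$, $\hat X^r$ and $\hat W^r$ in the same way. For the arrivals we assume
\begin{equation}\label{A:arr}
\hat E^r(\cdot):=\frac{E^r(r^2\cdot)-\lambda^rr^2\cdot}{r}\dto E^*(\cdot),\qquad\lambda^r\to\lambda\in(0,\infty),
\end{equation}
where $E^*$ is a driftless Brownian motion with variance $\lambda c_a^2\ge0$. For the job sizes we assume that, for every $\varepsilon>0$,
\begin{equation}\label{A:size}
\pov[\nu^r,\nu]\to0,\qquad\ip{\chi^2}{\nu^r}\to m_2<\infty,\qquad\ip{\chi^21_{\{\chi>\varepsilon r\}}}{\nu^r}\to0.
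\end{equation}
The last requirement is the Lindeberg condition. The load and the sharing limit satisfy
\begin{equation}\label{A:ht}
r(1-\lambda^r\beta^r)\to\theta\in\R,\qquad K^r/r\to K\in[0,\infty].
\end{equation}
Let $v^r_{\max}$ be the largest residual size in service at time $0$. We assume
\begin{equation}\label{A:init}
(\hat W^r(0),\hat E^r)\dto(w^*,E^*),\qquad\{\hat X^r(0)\}\text{ is tight},\qquad v^r_{\max}/r\dto0,
\end{equation}
with $w^*$ independent of $E^*$. These conditions give $\beta^r\to\beta:=\ip\chi\nu=1/\lambda$ and $\ip{\chi^2}\nu\le m_2$.

\begin{prop}\label{prop:W}
Assume \eqref{A:arr}--\eqref{A:init}. Then $\hat W^r\dto W^*$, where $W^*$ is a reflected Brownian motion with initial value $w^*$, drift $-\theta$ and variance $\beta c_a^2+\lambda(m_2-\beta^2)$.
\end{prop}

This is the classical limit for a nonidling single server. It follows from the invariance principle for Lindeberg arrays, a random time change and the continuity of the reflection map; see \cite{Wh}.

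Put
\[
\beta_*=\frac{m_2}{2\beta}=\lim_{r\to\infty}\ip\chi{\nu^r_e}.
\]

\begin{defn}
The \emph{lifting map} $\Delta:\R_+\to\M\times\M$ is
\[
\Delta w=\Bigl(\frac{(w-K\beta_*)^+}{\beta}\,\nu,\ \Bigl(\frac w{\beta_*}\wedge K\Bigr)\nu_e\Bigr),
\]
where $(w-K\beta_*)^+=0$ if $K=\infty$.
\end{defn}

For convergence from time zero, the residual sizes initially in service should be close to equilibrium:
\begin{equation}\label{A:eq}
\sup_{x\ge0}\bigl|\ip{(\chi-x)^+}{\hat\ser^r(0)}-\hat Z^r(0)\ip{(\chi-x)^+}{\nu^r_e}\bigr|\dto0.
\end{equation}
This holds, for example, if the queues start empty.

\begin{theorem}\label{thm:main}
Assume \eqref{A:arr}--\eqref{A:init}.
\begin{enumerate}
\item[(a)] If \eqref{A:eq} holds, then $(\hat\buf^r,\hat\ser^r)\dto\Delta W^*$ in $\D([0,\infty),\M\times\M)$.
\item[(b)] If $\nu$ is nonlattice or $K\in\{0,\infty\}$, then without \eqref{A:eq} the same convergence holds in $\D([t_0,\infty),\M\times\M)$ for every $t_0>0$.
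\end{enumerate}
\end{theorem}

Taking total masses gives the limit of the number of jobs.

\begin{cor}[Piecewise reflected Brownian motion]
In each case of Theorem~\ref{thm:main}, on the corresponding time interval,
\[
\hat X^r\dto\frac{(W^*-K\beta_*)^+}{\beta}+\frac{W^*}{\beta_*}\wedge K.
\]
In particular, the limit is $W^*/\beta_*$ if $K=\infty$ and $W^*/\beta$ if $K=0$.
\end{cor}

\begin{rem}
Suppose that $m_2=\ip{\chi^2}\nu$, as when $\nu^r=\nu$ has finite variance. Then the Lindeberg condition is automatic, $\beta_*$ equals $\beta_e:=\ip\chi{\nu_e}$, and $\Delta$ is the lifting map of \cite{ZDZ11}. Moreover, \eqref{A:eq} holds whenever $(\hat\ser^r(0),\ip\chi{\hat\ser^r(0)})\dto(z\nu_e,z\beta_e)$ for some random $z$. Indeed, both terms in \eqref{A:eq} are monotone in $x$, and they have the same continuous limit, which vanishes at infinity. Thus part (a) contains Theorem~2.1 of \cite{ZDZ11}.

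In general $\beta_*$ can exceed $\beta_e$. An example is $\nu^r=(1-r^{-1})\nu+r^{-1}\delta_{\sqrt r}$, for which $m_2=\ip{\chi^2}\nu+1$. The excess is workload held by a vanishing fraction of the jobs in service.
\end{rem}

\begin{rem}
The restriction in part (b) cannot be dropped. Let all jobs have size $1$, let the arrivals be Poisson with rate $1$, and let $K^r=\lfloor r\rfloor$. Start with $3K^r$ jobs, none of which has received service. As long as $\hat W^r>2$, the jobs in service start and finish together, so $\hat\ser^r(t)$ is a point mass. This persists on any given $[0,T]$ with probability bounded away from zero, whereas $\nu_e$ is uniform on $[0,1]$.
\end{rem}

\subsection{Outline of proof}
The main step is the following state-space collapse.

\begin{theorem}\label{thm:ssc}
Assume \eqref{A:arr}--\eqref{A:init}. Let $t_0=0$ in case \textup{(a)} of Theorem~\ref{thm:main}, and let $t_0>0$ in case \textup{(b)}. For every $T>t_0$,
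\[
\sup_{t\in[t_0,T]}\pov\bigl[(\hat\buf^r(t),\hat\ser^r(t)),\Delta\hat W^r(t)\bigr]\dto0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\Delta$ is Lipschitz, so $\Delta\hat W^r\dto\Delta W^*$ by Proposition~\ref{prop:W}. By Theorem~\ref{thm:ssc}, the state descriptor has the same limit.
\end{proof}

To prove Theorem~\ref{thm:ssc} we measure time by the service clock and center the system at an arbitrary instant. The resulting fluid limits are defined on the whole real line, and each is either constant or periodic (Theorem~\ref{thm:fluid}). The maximum principle (Lemma~\ref{lem:max}) excludes the periodic ones. This determines the shapes of $\hat\buf^r$ and $\hat\ser^r$. Their masses are then recovered from the workload in Section~\ref{sec:proof}.

\section{Equilibrium states for the fluid model}\label{sec:fluid}

In this section $\nu$ has mean $\beta=1/\lambda$ and a finite second moment, and $K\in[0,\infty]$. The variable $u$ is the reading of the service clock. The measure $b$ records entries into service, and $z$ and $q$ are the amounts of fluid in service and in the buffer. One unit of clock time lasts $z$ units of real time, so fluid arrives at rate $\lambda z$.

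\begin{defn}\label{def:fluid}
A \emph{fluid model solution} $(b,z,q)$ consists of a Borel measure $b$ on $\R$ with $\sup_ub([u,u+1])<\infty$, the function $z=b*\bar F$, and a bounded measurable function $q$, such that
\[
q'=\lambda z-b
\]
in the sense of distributions and, for almost every $u$,
\[
q(u)\ge0,\qquad z(u)\le K,\qquad q(u)>0\ \text{ implies }\ z(u)=K.
\]
It is an \emph{equilibrium} if $z$ and $q$ are a.e.\ constant. In that case $b=\lambda z\,\Leb$.
\end{defn}

The function $z$ is bounded, because $\bar F$ is nonincreasing and integrable on $\R_+$. We use the Choquet--Deny theorem \cite{CD} in the following form. If $\mu$ is a probability measure on $\R$ and a bounded measurable $f$ satisfies $f=\mu*f$ a.e., then $f(\cdot+x)=f$ a.e.\ for each $x$ in the support of $\mu$. (The statement for continuous $f$ gives this one by mollification.)

\begin{theorem}\label{thm:fluid}
If a fluid model solution is not an equilibrium, then $0<K<\infty$, $\nu$ is lattice, $z=K$ a.e., and $q$ is periodic. Consequently, a solution is an equilibrium under each of the following conditions:
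\begin{enumerate}
\item[(i)] $\nu$ is nonlattice or $K\in\{0,\infty\}$;
\item[(ii)] $b$ agrees with a multiple of $\Leb$ on a half-line;
\item[(iii)] $0<K<\infty$ and $b\le\lambda K\,\Leb$.
\end{enumerate}
\end{theorem}

\begin{proof}
The distributional derivative of $\bar F$ is $\delta_0-\nu$, and $\lambda\bar F$ is the density of $\nu_e$. Convolving $b=\lambda z-q'$ with $\bar F$ therefore gives
\begin{equation}\label{eq:key}
z+q=\nu_e*z+\nu*q\quad\text{a.e.}
\end{equation}
This is the two-sided version of the key equation of \cite{ZDZ09,ZDZ11}. If $q=0$ a.e., then $z=\nu_e*z$, so $z$ is constant. This covers $K=\infty$. If $K=0$, then $z=0$, which forces $b=0$ and $q'=0$.

Let $0<K<\infty$ and put $y=K-z\ge0$. Then $qy=0$, and \eqref{eq:key} reads $q-y=\nu*q-\nu_e*y$. Taking positive and negative parts gives
\begin{equation}\label{eq:split}
q=\nu*q-m,\qquad y=\nu_e*y-m,\qquad\text{where }m=\min(\nu*q,\nu_e*y)\ge0.
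\end{equation}
The function $V=\bar F*q$ is bounded and nonnegative, and $V'=q-\nu*q=-m$. Hence $V$ is nonincreasing and $m$ is integrable on $\R$.

Let $U_e=\sum_{n\ge0}\nu_e^{*n}$. The measure $U_e-\delta_0$ has density $\lambda U_e*\bar F$. This density is bounded by a constant $C$, since $U_e$ gives uniformly bounded mass to unit intervals. So $y+U_e*m$ is bounded. By \eqref{eq:split} it is invariant under convolution with $\nu_e$, and hence it equals a constant $c\ge0$ a.e.

Suppose that $c>0$. At almost every $u$ with $q(u)>0$ we have $y(u)=0$, and so
\[
m(u)\ge c-C\int_{-\infty}^um(s)\,ds.
\]
The right side exceeds $c/2$ on some half-line $(-\infty,u_0]$. Since $m$ is integrable, $\{q>0\}\cap(-\infty,u_0]$ has finite measure. It follows that $V(u)\to0$ as $u\to-\infty$. As $V$ is nonnegative and nonincreasing, it vanishes. Thus $q=0$ a.e., and the solution is an equilibrium.

Suppose that $c=0$. Then $y=0$ and $m=0$, so $z=K$ and $q=\nu*q$. Hence $q$ is constant if $\nu$ is nonlattice, and periodic otherwise.

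This proves the first assertion and (i). In the periodic case $q'=\lambda K\,\Leb-b$. Condition (ii) makes $q$ affine on a half-line, and (iii) makes it nondecreasing. Either property forces a periodic function to be constant.
\end{proof}

\section{Preliminary estimates and regular sequences}\label{sec:est}

From now on we assume \eqref{A:arr}--\eqref{A:init} and one of the cases (a), (b). Fix $T>t_0$ and put
\[
H=r^2(T+1),\qquad I=\{i:\tau_i\le H\}.
\]
We often omit the superscript $r$ on unscaled quantities. The tail of $\nu^r$ is $\bar F^r$, and we write $k^r$ for the tail of $\nu^r_e$. The function $k^r$ is nonincreasing on $\R_+$, and \eqref{A:size} gives
\begin{equation}\label{eq:k}
\int_0^\infty k^r(s)\,ds\to\beta_*,\qquad\int_{\varepsilon r}^\infty k^r(s)\,ds\to0\quad\text{for every }\varepsilon>0.
\end{equation}

\subsection{Two stochastic estimates}
For $\ell\in\N$ and $y\ge0$, let
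\[
D_\ell(y)=\max_J\Bigl|\sum_{i\in J}\bigl(1_{\{v_i>y\}}-\bar F^r(y)\bigr)\Bigr|,
\]
where $J$ ranges over the sets of at most $\ell r(1+y)$ consecutive integers in $[1,\ell r^2]$. The following lemma is proved in Appendix~\ref{app:gc}.

\begin{lem}\label{lem:gc}
For every $\ell\in\N$, we have $r^{-1}\int_0^\infty D_\ell(y)\,dy\dto0$.
\end{lem}

The second estimate is needed only for lattice $\nu$. It controls the accumulated effect of the randomness in the job sizes on the departures in a short window. Let $U^r=\sum_{n\ge0}(\nu^r)^{*n}$. There is a constant $\gamma$ such that, for all $x$ and all large $r$,
\begin{equation}\label{eq:gamma}
U^r([x,x+1])\le U^r([0,1])\le\frac{e}{1-\ip{e^{-\chi}}{\nu^r}}\le\gamma.
\end{equation}
For $h\in(0,1]$, put $g(x)=U^r((x,x+h])$ and
\[
M_h(u)=\sum_{i\in I}\bigl[g(u-\sigma_i-v_i)-(\nu^r*g)(u-\sigma_i)\bigr],\qquad u\in\R.
\]
Define
\[
\Gamma_h=\max_{u\in h\Z\cap[0,H]}\int\bigl(|M_h(u-s)|-r^{7/8}\bigr)^+\,U^r(ds).
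\]
Let $G_\ell$ be the event that $|I|\le\ell r^2$ and that no closed unit interval contains $\sigma_i$ for more than $\ell r$ indices $i\in I$.

\begin{lem}\label{lem:mart}
For every $\ell\in\N$ and $h\in(0,1]$, we have $1_{G_\ell}\Gamma_h\dto0$.
\end{lem}

\begin{proof}
We first show that $\varphi(x):=\operatorname{Var}g(x-v_1)$ satisfies
\begin{equation}\label{eq:phi}
\varphi(x)\le C(1+|x|)^{-1/2},\qquad x\in\R.
\end{equation}
Since $0\le g\le\gamma$ and $g$ vanishes on $(-\infty,-h)$, we may assume $x\ge1$. Let $Y_j=v_1+\dots+v_j$. For any $n\ge1$,
\[
g(x-v_1)=\E\bigl[\#\{1\le j<n:Y_j\in(x,x+h]\}\bigm|v_1\bigr]+\E\bigl[g(x-Y_n)\bigm|v_1\bigr].
\]
The first term lies in $[0,\gamma]$. By the Markov property at the first passage above $x$, its mean is at most $\gamma\Prob(Y_n>x)\le\gamma n\beta^r/x$. Its variance is therefore at most $\gamma^2n\beta^r/x$.

For the second term we use Hoeffding's projection argument \cite{H}. The centered variables $\E[g(x-Y_n)\mid v_j]-\E g(x-Y_n)$, $j\le n$, are projections of one variable onto mutually orthogonal subspaces, and they have equal norms. Each therefore has variance at most $\gamma^2/n$. Taking $n=\lceil\sqrt x\,\rceil$ proves \eqref{eq:phi}.

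Jobs are admitted in order, so $\tau_i$ and $\sigma_i$ are determined by $E$, $Q(0)$, $\ser(0)$ and $v_1,\dots,v_{i-1}$. Hence, for fixed $u$, the terms of $M_h(u)$ are martingale differences in $i$, bounded by $\gamma$. Their conditional variances sum to $\sum_{i\in I}\varphi(u-\sigma_i)$. On $G_\ell$ this sum is at most $Cr^{3/2}$, as one sees from \eqref{eq:phi} by treating $|u-\sigma_i|\le r$ and $|u-\sigma_i|>r$ separately.

Freedman's inequality \cite{F} states that a martingale started at $0$ with increments bounded by $\gamma$ reaches level $a$, while its summed conditional variances are at most $v$, with probability at most $\exp(-a^2/(2\gamma a+2v))$. So there is a $c>0$ such that
\[
\Prob\bigl(G_\ell,\ |M_h(u)|>r^{7/8}\bigr)\le2e^{-cr^{1/4}}\quad\text{for all }u\in\R.
\]
On $G_\ell$ we also have $|M_h|\le\gamma\ell r^2$, and $M_h(u)=0$ for $u<-h$. Bounding the maximum by a sum and using Fubini's theorem, we obtain
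\[
\E[1_{G_\ell}\Gamma_h]\le(H/h+1)\,U^r([0,H+1])\,\gamma\ell r^2\cdot2e^{-cr^{1/4}}\to0.\qedhere
\]
\end{proof}

\subsection{Regular sequences}
Following Bramson \cite{B}, we reduce the theorem to a statement about individual sample paths.

\begin{defn}
A choice of one sample path of the $r$th system, for each $r$ in some subsequence, is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] The quantities $\hat X^r(0)$, $E(H)/r^2$ and $\sup_{t\le T+1}\hat W^r(t)$ are bounded in $r$, and
\[
\lim_{\delta\downarrow0}\limsup_{r\to\infty}\ \sup_{t,t'\le T+1,\ |t-t'|\le\delta}|\hat W^r(t)-\hat W^r(t')|=0.
\]
\item[(R2)] For every $\ell\in\N$, $E(t')-E(t)=\lambda(t'-t)+o(r)$ uniformly over $0\le t\le t'\le H$ with $t'-t\le\ell r$.
\item[(R3)] For all $\ell,n\in\N$, $\int_0^\infty D_\ell(y)\,dy=o(r)$ and $1_{G_\ell}\Gamma_{1/n}\to0$.
\item[(R4)] $v^r_{\max}=o(r)$. In case (a), the left side of \eqref{A:eq} also tends to zero.
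\end{enumerate}
\end{defn}

\begin{lem}\label{lem:select}
Suppose that events $A_r$ satisfy $\Prob(A_r)\ge\eta>0$ along a subsequence. Then there is a regular sequence whose $r$th path lies in $A_r$.
\end{lem}

\begin{proof}
Conditions (R1)--(R4) follow from countably many requirements, each stating that some random variable is at most some constant for all large $r$. For the bounded quantities the constant is taken large. For the others it is $1/n$, $n\in\N$, with $\delta=\delta_n$ small in the oscillation bound.

By the assumptions, Proposition~\ref{prop:W} and Lemmas~\ref{lem:gc} and~\ref{lem:mart}, we can arrange that the $j$th requirement fails with probability at most $\eta2^{-j-1}$ for all $r\ge r_j$. The event that all requirements with $r_j\le r$ hold has probability at least $1-\eta/2$. It therefore meets $A_r$, and we choose a path in the intersection.
\end{proof}

Until the final proof of Section~\ref{sec:proof} we fix a regular sequence. Constants may depend on this sequence, and $r$ is taken large. By (R1), at most $Cr^2$ jobs have arrived by time $H$. Hence (R3) gives, for each $\ell$,
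\begin{equation}\label{eq:lln}
\int_0^\infty\Bigl|\sum_{i\in J}\bigl(1_{\{v_i>y\}}-\bar F^r(y)\bigr)\Bigr|\,dy=o(r),
\end{equation}
uniformly over sets $J$ of at most $\ell r$ consecutive such jobs. In particular, $r^{-1}\sum_{i\in J}\delta_{v_i}$ and $r^{-1}|J|\nu$ are asymptotically equal, both in the Prohorov metric and in their first moments.

\begin{lem}\label{lem:bounds}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] A closed unit interval contains $\sigma_i$ for at most $Cr$ indices $i\in I$.
\item[(ii)] Uniformly in $t\le H$ and $L\ge1$, at most $Cr/L+o(r)$ of the jobs $i\ge1$ in service at time $t$ have $S(t)-\sigma_i\ge L$.
\item[(iii)] $X(t)\le Cr$ for all $t\le H$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that before time $H$ a set $J$ of $\lfloor\ell r\rfloor$ consecutive jobs either waits in the buffer together, or enters service within a clock interval of length $\beta/2$. Then at some time $t\le H$, by \eqref{eq:lln},
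\[
W(t)\ge\sum_{i\in J}(v_i-\beta/2)^+\ge\lfloor\ell r\rfloor(\beta^r-\beta/2)-o(r).
\]
For large $\ell$ this contradicts (R1). This proves (i), and also $Q(t)\le Cr$.

Put $u=S(t)$. A job in service with $x=u-\sigma_i\ge L$ has $v_i>x$, so that $\int_{x-1}^x1_{\{v_i>y\}}\,dy=1$. By (i), the number of such jobs is at most
\[
\int_{L-1}^\infty\ \sum_{i\in I:\ y\le u-\sigma_i\le y+1}1_{\{v_i>y\}}\,dy\le Cr\int_{L-1}^\infty\bar F^r(y)\,dy+\int_0^\infty D_\ell(y)\,dy
\]
for a suitable $\ell$. This gives (ii), since the second moments are bounded. Finally, (i), (ii) with $L=1$, and the bound on $Z(0)$ give $Z(t)\le Cr$.
\end{proof}

\subsection{The system on the service clock}
For $0\le u\le S(H)$ and $t=S^{-1}(u)$, define
\[
\bigl(\bar\buf^r,\bar\ser^r,q^r,z^r,w^r\bigr)(u)=\frac1r\bigl(\buf,\ser,Q,Z,W\bigr)(t).
\]
For $u<0$, give these functions their values at $0$. Correspondingly, define the entry measure
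\[
b^r=\frac1r\sum_{i\in I}\delta_{\sigma_i}+\lambda z^r(0)\,\Leb|_{(-\infty,0)}.
\]
The functions $q^r,z^r,w^r$ and the masses $b^r([u,u+1])$ are uniformly bounded.

By Lemma~\ref{lem:bounds}(iii), a clock interval of length $x$ in $[0,S(H)]$ lasts at most $Crx$ units of real time. Thus $S(r^2t_0)\ge t_0r/C$ and $S(H)-S(r^2T)\ge r/C$. By (R1), also
\begin{equation}\label{eq:osc}
\varpi(\delta):=\limsup_{r\to\infty}\ \sup_{u,u'\le S(H),\ |u-u'|\le\delta r}|w^r(u)-w^r(u')|\to0\quad\text{as }\delta\downarrow0.
\end{equation}

Call a real sequence $u_r$ \emph{admissible} if $u_r\le S(r^2T)$ and, in case (b), $\liminf u_r/r>0$. If $u_r$ is admissible and $\delta$ is small enough, then every sequence in $[u_r-\delta r,u_r]$ is admissible. An estimate that holds for all admissible sequences therefore holds uniformly on these intervals.

\begin{lem}\label{lem:cons}
There are $\varepsilon_r\to0$ such that, for $u'\le u\le S(H)$,
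\begin{equation}\label{eq:flow}
\Bigl|q^r(u)-q^r(u')-\lambda\int_{u'}^uz^r(s)\,ds+b^r((u',u])\Bigr|\le\varepsilon_r(1+u-u').
\end{equation}
For every admissible sequence,
\begin{equation}\label{eq:cons}
w^r(u_r)=\beta(\nu^r_e*q^r)(u_r)+(k^r*z^r)(u_r)+o(1).
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{eq:flow} vanishes for $u'\le u\le0$. For $0\le u'\le u\le u'+1$, the change in $Q$ is the number of arrivals minus the number of entries into service. The real time elapsed is $r\int_{u'}^uz^r(s)\,ds+O(1)$, so (R2) gives \eqref{eq:flow}. Summing over unit intervals gives the general case.

For \eqref{eq:cons} we may assume $u=u_r\ge0$, since every term is constant on $(-\infty,0]$. The scaled workload has three parts. By \eqref{eq:dynQ} and \eqref{eq:lln}, the buffer contributes $\beta^rq^r(u)+o(1)$. The jobs that entered service after time $0$ contribute
\[
\frac1r\sum_{\sigma_i\le u}(v_i-u+\sigma_i)^+=\frac1r\int_0^\infty\sum_{u-y\le\sigma_i\le u}1_{\{v_i>y\}}\,dy.
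\]
The inner sum is over at most $Cr(1+y)$ consecutive indices. By (R3) we may replace $1_{\{v_i>y\}}$ by $\bar F^r(y)$, which gives $\beta^rr^{-1}\sum_{\sigma_i\le u}k^r(u-\sigma_i)+o(1)$. The jobs initially in service contribute
\[
\ip{(\chi-u)^+}{\hat\ser^r(0)}=z^r(0)\int_u^\infty k^r(s)\,ds+o(1).
\]
In case (a) this is (R4). In case (b) both sides tend to zero, by (R4) and \eqref{eq:k}.

Since $\lambda\beta^r\to1$, adding the three parts yields
\[
w^r(u)=\beta q^r(u)+\beta(b^r*k^r)(u)+o(1).
\]
Now $(b^r*k^r)(u)=\int b^r((u-x,u])\,\nu^r_e(dx)$, and the means of $\nu_e^r$ are bounded. By \eqref{eq:flow}, this integral equals
\[
\lambda(k^r*z^r)(u)-q^r(u)+(\nu^r_e*q^r)(u)+o(1).\qedhere
\]
\end{proof}

\section{State-space collapse}\label{sec:ssc}

\subsection{Fluid limits}

\begin{lem}\label{lem:limit}
Let $u_r$ be admissible. Every subsequence has a further subsequence along which $b^r(u_r+\cdot)$ converges vaguely to the measure $b$ of a fluid model solution $(b,z,q)$. If this solution is an equilibrium, with values $z$ and $q$, then along the same subsequence
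\[
\bar\buf^r(u_r+s_r)\to q\nu,\qquad\bar\ser^r(u_r+s_r)\to z\nu_e
\]
for every bounded sequence $s_r$.
\end{lem}

We call such a solution a \emph{fluid limit at $u_r$}.

\begin{proof}
Pass to a subsequence along which $u_r\to u_\infty\in[-\infty,\infty]$, $z^r(0)\to z_0$ and $b^r(u_r+\cdot)\to b$ vaguely. Write $b=b_0+b_1$, where $b_0=\lambda z_0\Leb|_{(-\infty,-u_\infty)}$ and $b_1$ is the limit of the point masses. Call $s$ \emph{good} if it is an atom of neither $b$ nor $b*\nu$. All but countably many points are good. We claim that, for $s_r\to s$ with $s$ good and for bounded continuous $f$,
\begin{equation}\label{eq:zeta}
\ip f{\bar\ser^r(u_r+s_r)}\to\iint f(x+v-s)1_{\{x\le s<x+v\}}\,b(dx)\,\nu(dv).
\end{equation}
We treat the two terms of \eqref{eq:dynZ} separately.

Let $\Pi^r=r^{-1}\sum_{i\in I}\delta_{(\sigma_i-u_r,v_i)}$. If $A$ is a bounded interval with good endpoints, the indices with $\sigma_i-u_r\in A$ are consecutive and number $O(r)$. By \eqref{eq:lln}, $\Pi^r(A\times\cdot)\to b_1(A)\nu$ weakly. Hence $\Pi^r\to b_1\otimes\nu$ weakly on each such strip $A\times\R_+$. The integrand in \eqref{eq:zeta} is bounded, and it is jointly continuous in $(s,x,v)$ off the lines $x=s$ and $x+v=s$, which are $b_1\otimes\nu$-null. By Lemma~\ref{lem:bounds}(ii), the jobs with $\sigma_i-u_r<s-L$ are negligible as $L\to\infty$. So the second term of \eqref{eq:dynZ} yields the part of \eqref{eq:zeta} due to $b_1$.

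The jobs initially in service contribute $\hat\ser^r(0)$ shifted to the left by $(u_r+s_r)^+$ and restricted to $(0,\infty)$. If $u_\infty=\infty$, this measure has mass at most $\hat W^r(0)/(u_r+s_r)\to0$, and $b_0=0$. Otherwise we are in case (a). By (R4) and \eqref{eq:k}, the convex functions $x\mapsto\ip{(\chi-x)^+}{\hat\ser^r(0)}$ converge to $z_0(\beta_*-\int_0^x\bar F_e(y)\,dy)$. Their derivatives therefore converge for $x>0$. The total masses converge as well, so $\hat\ser^r(0)\to z_0\nu_e$. The shift of $z_0\nu_e$ by $(u_\infty+s)^+$ is exactly the part of \eqref{eq:zeta} due to $b_0$. This proves the claim.

Taking $f=1$ gives $z^r(u_r+s_r)\to z(s):=(b*\bar F)(s)$. Pass to a further subsequence along which $q^r(u_r+s')$ converges at one good point $s'$. By \eqref{eq:flow} and bounded convergence, $q^r(u_r+s_r)\to q(s)$ whenever $s_r\to s$ is good, where $q$ is bounded and $q'=\lambda z-b$. The constraints in Definition~\ref{def:fluid} follow from $z^r\le K^r/r$ and from the fact that $q^r>0$ implies $z^r=K^r/r$.

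For an equilibrium, $b=\lambda z\,\Leb$. Every point is then good, and the right side of \eqref{eq:zeta} is $z\ip f{\nu_e}$. The limit of the buffer follows from \eqref{eq:lln}.
\end{proof}

\subsection{A maximum principle}
When the buffer is empty, jobs enter service no faster than they arrive, which is at rate at most about $\lambda K^r$ on the service clock. When it is nonempty, entries merely replace departures, so the entry rate is an average of its own past values. This suggests that the entry rate can never rise above $\lambda K^r$. Lemma~\ref{lem:mart} allows us to make the argument over the whole diffusion horizon.

\begin{lem}\label{lem:max}
Assume case \textup{(a)} and $0<K<\infty$. Then every fluid limit satisfies $b\le\lambda K\,\Leb$.
\end{lem}

\begin{proof}
Work along the subsequence that defines the fluid limit. Fix $h=1/n$, write $M=M_h$, and put
\[
N(u)=\#\{i\in I:\sigma_i\in(u,u+h]\}.
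\]
We shall prove that
\begin{equation}\label{eq:maxgoal}
N(u)\le(\lambda Kh+o(1))r
\end{equation}
uniformly over $u\in h\Z$ with $u\le S(H)-h$. Since also $z^r(0)\le K+o(1)$, it then follows that $b$ gives mass at most $\lambda K(x+2h)$ to any open interval of length $x$. Letting $n\to\infty$ proves the lemma.

\emph{Step 1: a set on which the bound holds.} A fluid limit at the constant sequence $0$ agrees with $\lambda z_0\Leb$ on $(-\infty,0)$, for some $z_0\le K$. By Theorem~\ref{thm:fluid}(ii), it equals $\lambda z_0\Leb$ everywhere. So \eqref{eq:maxgoal} holds uniformly over $u\le L$ for each fixed $L$. It therefore holds uniformly over $u\le L_r$ for some $L_r\to\infty$.

If $0\le u\le S(H)-h$ and $q^r(u)=0$, the jobs counted by $N(u)$ all arrive during the clock interval $(u,u+h]$. This interval lasts at most $K^rh$ units of real time, so (R2) gives \eqref{eq:maxgoal} again. Thus \eqref{eq:maxgoal} holds uniformly on the set
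\[
\mathcal S=\{u\le S(H)-h:\ u\le L_r\text{ or }q^r(u)=0\}.
\]

\emph{Step 2: an averaging inequality off $\mathcal S$.} Let $u\le S(H)-h$ with $u\notin\mathcal S$. The server is full at clock time $u$, so the entries in $(u,u+h]$ do not outnumber the departures:
\[
N(u)\le\ser(0)((u,u+h])+\#\{i\in I:\sigma_i+v_i\in(u,u+h]\}.
\]
The renewal equation gives $g(x)-(\nu^r*g)(x)=1_{\{x<0\le x+h\}}$. Consequently,
\[
M(u)-(\nu^r*M)(u)=\#\{i\in I:\sigma_i+v_i\in(u,u+h]\}-(\nu^r*N)(u).
\]
Combining the two displays, we obtain
\begin{equation}\label{eq:sub}
(N-M)(u)\le\bigl(\nu^r*(N-M)\bigr)(u)+\ser(0)((u,u+h]).
\end{equation}

\emph{Step 3: optional stopping.} Let $u\in h\Z$ with $L_r<u\le S(H)-h$. Keeping the sample path fixed, let $Y_0=0,Y_1,\dots$ be an auxiliary random walk with step distribution $\nu^r$, and denote its expectation by $\E'$. The stopping time $\kappa=\min\{j:u-Y_j\in\mathcal S\}$ has finite mean, and $N-M$ is a bounded function. Applying \eqref{eq:sub} at each step before $\kappa$ gives
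\begin{align*}
N(u)\le{}&\E'N(u-Y_\kappa)+|M(u)|+\E'|M(u-Y_\kappa)|\\
&+\E'\sum_{j<\kappa}\ser(0)((u-Y_j,u-Y_j+h]).
\end{align*}
The first term is at most $(\lambda Kh+o(1))r$ by Step~1.

Each of the next two terms is at most
\[
r^{7/8}+\E'\sum_{j\ge0}\bigl(|M(u-Y_j)|-r^{7/8}\bigr)^+\le r^{7/8}+\Gamma_h.
\]
This is $o(r)$ by (R3), because $G_\ell$ occurs for large $\ell$ by Lemma~\ref{lem:bounds}.

The last term counts only initial jobs with residual size above $L_r$. By \eqref{eq:gamma}, each is counted at most $\gamma$ times on average. So this term is at most $\gamma W(0)/L_r=o(r)$. None of these bounds depends on $u$, and \eqref{eq:maxgoal} follows.
\end{proof}

\begin{prop}\label{prop:local}
For every admissible sequence $u_r$ and every bounded sequence $s_r$,
\begin{gather}
q^r(u_r+s_r)-q^r(u_r)\to0,\qquad z^r(u_r+s_r)-z^r(u_r)\to0,\label{eq:slow}\\
\pov[\bar\buf^r(u_r),q^r(u_r)\nu]\to0,\qquad\pov[\bar\ser^r(u_r),z^r(u_r)\nu_e]\to0,\label{eq:shape}\\
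w^r(u_r)=\beta q^r(u_r)+(k^r*z^r)(u_r)+o(1).\label{eq:cons2}
\end{gather}
\end{prop}

\begin{proof}
Every fluid limit is an equilibrium. This follows from Theorem~\ref{thm:fluid}(i) if $\nu$ is nonlattice or $K\in\{0,\infty\}$. Otherwise we are in case (a), and it follows from Lemma~\ref{lem:max} and Theorem~\ref{thm:fluid}(iii). Lemma~\ref{lem:limit} now gives \eqref{eq:slow} and \eqref{eq:shape}. The measures $\nu^r_e$ are tight, so \eqref{eq:slow} and \eqref{eq:cons} give \eqref{eq:cons2}.
\end{proof}

\subsection{Proof of state-space collapse}\label{sec:proof}
It remains to express $q^r$ and $z^r$ in terms of $w^r$. If $m_2=\ip{\chi^2}\nu$, the functions $k^r$ are uniformly integrable, and this follows at once from \eqref{eq:slow} and \eqref{eq:cons2}. In general, part of the mass of $k^r$ escapes to infinity, and we need two more lemmas.

\begin{lem}\label{lem:q}
For every admissible sequence,
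\[
\beta q^r(u_r)=(w^r(u_r)-K\beta_*)^++o(1).
\]
\end{lem}

\begin{proof}
If $K=\infty$, the buffer is empty by Lemma~\ref{lem:bounds}(iii). Let $K<\infty$, and put
\[
R^r(u)=\int_{-\infty}^uk^r(u-s)\bigl(K^r/r-z^r(s)\bigr)\,ds\ge0.
\]
By \eqref{eq:cons2} and \eqref{eq:k}, every admissible sequence satisfies
\begin{equation}\label{eq:R}
\beta q^r(u_r)=w^r(u_r)-K\beta_*+R^r(u_r)+o(1).
\end{equation}
Since $q^r\ge0$ and $R^r\ge0$, this gives the lower bound.

For the upper bound fix a small $\delta>0$. By passing to subsequences, it suffices to treat two cases.

Suppose first that $q^r>0$ on $[u_r-\delta r,u_r]$. Then $z^r=K^r/r$ on this interval, and $R^r(u_r)\to0$ by \eqref{eq:k}. The upper bound follows from \eqref{eq:R}.

Suppose next that $q^r$ has a zero in this interval, and let $u_r'$ be the supremum of these zeros. By \eqref{eq:slow}, $q^r(u'_r)\to0$. On $(u_r',u_r]$ we have $z^r=K^r/r$. Since $k^r$ is nonincreasing, it follows that $R^r(u_r)\le R^r(u_r')$. Applying \eqref{eq:R} at $u_r$ and at $u_r'$ gives
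\[
\beta q^r(u_r)\le w^r(u_r)-w^r(u_r')+o(1)\le\varpi(\delta)+o(1).
\]
Now let $\delta\downarrow0$ and use \eqref{eq:osc}.
\end{proof}

\begin{lem}\label{lem:z}
For every admissible sequence,
\[
z^r(u_r)=\frac{w^r(u_r)}{\beta_*}\wedge K+o(1).
\]
\end{lem}

\begin{proof}
Choose $a>0$ with $\bar F(3a)>0$, and put $k_j=\int_{ja}^{(j+1)a}k^r(s)\,ds$. Then
\[
k_j-k_{j+1}\ge a^2\bar F^r((j+2)a)/\beta^r.
\]
So $k_0-k_1$ and $k_1-k_2$ are bounded away from zero, while $k_0\le a$ and $\sum_jk_j\to\beta_*$. Hence Lemma~\ref{lem:inv} applies to $\pi_j=k_j/k_0$, with a constant that is bounded in $r$.

For every admissible sequence we have
\begin{equation}\label{eq:disc}
\sum_{j\ge0}k_jz^r(u_r-ja)=(k^r*z^r)(u_r)+o(1)=w^r(u_r)\wedge K\beta_*+o(1).
\end{equation}
The first equality uses \eqref{eq:slow}, uniformly on $[u_r-\delta r,u_r]$ for a small $\delta$, and \eqref{eq:k} for the remaining terms. The second follows from \eqref{eq:cons2} and Lemma~\ref{lem:q}.

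Fix a small $\delta>0$ and put
\[
n_r=\lfloor\delta r/a\rfloor,\qquad x_n=z^r(u_r-na)-\frac{w^r(u_r)}{\beta_*}\wedge K,\quad n\ge0.
\]
The $x_n$ are uniformly bounded. Applying \eqref{eq:disc} at $u_r-na$ gives
\[
\max_{0\le n\le n_r}\Bigl|\sum_{j\ge0}k_jx_{n+j}\Bigr|\le\varpi(\delta)+o(1).
\]
Also, by \eqref{eq:k},
\[
\sum_{j\ge0}k_j\Bigl(\frac j{n_r+1}\wedge1\Bigr)\le\int_0^\infty k^r(s)\Bigl(\frac s{\delta r}\wedge1\Bigr)ds\to0.
\]
Lemma~\ref{lem:inv} now yields $|x_0|\le C\varpi(\delta)+o(1)$, with $C$ independent of $\delta$. Let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssc}]
Suppose that the theorem fails. Then there is an $\eta>0$ such that, along a subsequence, the supremum exceeds $\eta$ with probability at least $\eta$. By Lemma~\ref{lem:select}, there are a regular sequence and times $t_r\in[t_0,T]$ with
\[
\pov\bigl[(\hat\buf^r(t_r),\hat\ser^r(t_r)),\Delta\hat W^r(t_r)\bigr]>\eta.
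\]
The sequence $u_r=S(r^2t_r)$ is admissible, and the left side equals
\[
\pov\bigl[(\bar\buf^r(u_r),\bar\ser^r(u_r)),\Delta w^r(u_r)\bigr].
\]
This tends to zero by \eqref{eq:shape} and Lemmas~\ref{lem:q} and~\ref{lem:z}, which is a contradiction.
\end{proof}

\appendix

\section{A uniform inversion of the renewal equation}

The constant in the next lemma involves only the mean and the first two probabilities of the underlying distribution. No uniform integrability is needed. The bound \eqref{eq:tv} in its proof comes from the classical coupling of independent renewal processes; see Pitman \cite{P}.

\begin{lem}\label{lem:inv}
Let $1=\pi_0>\pi_1>\pi_2\ge\pi_3\ge\dots\ge0$ with $\mu=\sum_j\pi_j<\infty$, and put $f_1=\pi_0-\pi_1$ and $f_2=\pi_1-\pi_2$. For every bounded sequence $(x_n)_{n\ge0}$ and every integer $N\ge0$,
\[
|x_0|\le\frac{\mu^2}{f_1f_2}\Bigl(\max_{0\le n\le N}\Bigl|\sum_{j\ge0}\pi_jx_{n+j}\Bigr|+\|x\|_\infty\sum_{j\ge0}\pi_j\Bigl(\frac j{N+1}\wedge1\Bigr)\Bigr).
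\]
\end{lem}

\begin{proof}
Consider a renewal process started at $0$ whose steps $\xi\in\N$ satisfy $\Prob(\xi>j)=\pi_j$. Let $p_n$ be the probability of a renewal at $n$, with $p_{-1}=0$, and put $\psi_n=p_n-p_{n-1}$. We first show that
\begin{equation}\label{eq:tv}
\sum_{n\ge0}|\psi_n|\le\frac{\mu^2}{f_1f_2}.
\end{equation}
The common epochs of two independent copies form a renewal process with renewal probabilities $p_n^2\to\mu^{-2}$. By the renewal theorem, the first positive common epoch has mean $\mu^2$.

With probability $f_1f_2$, the first steps of the two copies are $1$ and $2$. Given this event, the first positive common epoch has the law of $1+T_0$, where $T_0$ is the first common epoch of independent copies started at $0$ and at $1$. Hence $\E T_0\le\mu^2/(f_1f_2)$. Letting these last two copies agree from $T_0$ on shows that $|\psi_n|\le\Prob(T_0>n)$. Summing over $n$ proves \eqref{eq:tv}.

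Decomposing by the last renewal in $[0,m]$ gives $\sum_{n\le m}p_n\pi_{m-n}=1$, and therefore $\sum_{n\le m}\psi_n\pi_{m-n}=1_{\{m=0\}}$. Put $y_n=\sum_j\pi_jx_{n+j}$. For each integer $L\in[0,N]$,
\[
\sum_{n=0}^L\psi_ny_n=x_0+\sum_{n=0}^L\psi_n\sum_{j>L-n}\pi_jx_{n+j}.
\]
Average this identity over $L=0,\dots,N$. For fixed $n$ and $j$, at most $j\wedge(N+1)$ of these values satisfy $n\le L<n+j$. The result now follows from \eqref{eq:tv}.
\end{proof}

\section{Glivenko--Cantelli estimate}\label{app:gc}

\begin{proof}[Proof of Lemma~\ref{lem:gc}]
Fix $\alpha,\delta\in(0,1)$. By the Lindeberg condition,
\[
\Prob\Bigl(\max_{i\le\ell r^2}v_i>\delta r\Bigr)\le\ell\delta^{-2}\ip{\chi^21_{\{\chi>\delta r\}}}{\nu^r}\to0.
\]
Off this event, $D_\ell(y)\le\ell r(1+y)\bar F^r(y)$ for $y\ge\delta r$. Using the Lindeberg condition again, we conclude that $r^{-1}\int_{\delta r}^\infty D_\ell(y)\,dy\dto0$.

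Now let $0<y<\delta r$ and $p=\bar F^r(y)$. Cover the integers in $[1,\ell r^2]$ by $n\le2r/y$ consecutive blocks of length $m=\lceil\ell r(1+y)\rceil$. Let $\Sigma$ be the largest absolute value of a partial sum of the variables $1_{\{v_i>y\}}-p$, taken from the start of any block. A set $J$ in the definition of $D_\ell(y)$ meets at most two blocks, so $D_\ell(y)\le4\Sigma$.

Since $\E\exp(\pm\alpha(1_{\{v_i>y\}}-p))\le\exp(\alpha^2p)$, Doob's inequality and a union bound give
\[
\Prob(\Sigma\ge\alpha mp+x/\alpha)\le2ne^{-x},\qquad x\ge0.
\]
Thus $\E\Sigma\le\alpha mp+(1+\log2n)/\alpha$. Integrating in $y$, we obtain
\[
\frac1r\int_0^{\delta r}\E D_\ell(y)\,dy\le8\alpha\ell\int_0^\infty(1+y)\bar F^r(y)\,dy+\frac4\alpha\int_0^\delta\Bigl(1+\log\frac4x\Bigr)dx.
\]
The first integral on the right is bounded in $r$. Letting $\delta\downarrow0$ and then $\alpha\downarrow0$ completes the proof.
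\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M. Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. \emph{Queueing Systems} 30 (1998), 89--148.

\bibitem{CD} G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{F} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{G} H. C. Gromoll. Diffusion approximation for a processor sharing queue in heavy traffic. \emph{Ann. Appl. Probab.} 14 (2004), 555--611.

\bibitem{GPW} H. C. Gromoll, A. L. Puha and R. J. Williams. The fluid limit of a heavily loaded processor sharing queue. \emph{Ann. Appl. Probab.} 12 (2002), 797--859.

\bibitem{GZ} V. Gupta and J. Zhang. Approximations and optimal control for state-dependent limited processor sharing queues. arXiv:1409.0153.

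\bibitem{H} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{LSZ} A. Lambert, F. Simatos and B. Zwart. Scaling limits via excursion theory: interplay between Crump--Mode--Jagers branching processes and processor-sharing queues. \emph{Ann. Appl. Probab.} 23 (2013), 2357--2381.

\bibitem{LW} Y. Liu and W. Whitt. Nearly periodic behavior in the overloaded $G/D/s+GI$ queue. \emph{Stochastic Systems} 1 (2011), 340--410.

\bibitem{L} E. Loeser. Fluid and diffusion approximation of a multiclass proportional processor sharing queue with reneging and general distributions. arXiv:2609.06616.

\bibitem{P} J. W. Pitman. Uniform rates of convergence for Markov chain transition probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 29 (1974), 193--227.

\bibitem{PW} A. L. Puha and R. J. Williams. Invariant states and rates of convergence for a critical fluid model of a processor sharing queue. \emph{Ann. Appl. Probab.} 14 (2004), 517--554.

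\bibitem{Wh} W. Whitt. \emph{Stochastic-Process Limits}. Springer, New York, 2002.

\bibitem{W} R. J. Williams. Diffusion approximations for open multiclass queueing networks: sufficient conditions involving state space collapse. \emph{Queueing Systems} 30 (1998), 27--88.

\bibitem{ZDZ09} J. Zhang, J. G. Dai and B. Zwart. Law of large number limits of limited processor-sharing queues. \emph{Math. Oper. Res.} 34 (2009), 937--970.

\bibitem{ZDZ11} J. Zhang, J. G. Dai and B. Zwart. Diffusion limits of limited processor sharing queues. \emph{Ann. Appl. Probab.} 21 (2011), 745--799.

\bibitem{ZZ} J. Zhang and B. Zwart. Steady state approximations of limited processor sharing queues in heavy traffic. \emph{Queueing Systems} 60 (2008).

\end{thebibliography}

\end{document}
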